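\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,url}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\cewo}{\mathsf{MEWO}_{\mathsf{cov}}}
\newcommand{\Vord}{\V_{\mathrm{ord}}}
\newcommand{\Fam}{\mathsf P}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\mset}{\mathsf{sup}}
\newcommand{\vset}{\mathsf{set}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{\mathbin{\downarrow^{+}}}
\newcommand{\defeq}{\mathrel{:\equiv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Set-Theoretic and Type-Theoretic Ordinals Coincide at Every Level,
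but Collection Can Fail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Jong, Kraus, Nordvall Forsberg and Xu proved in homotopy type theory (HoTT)
that the ordinals of the cumulative hierarchy $\V$ are the type-theoretic
ordinals, and that $\V$ itself is the type of covered marked extensional
wellfounded orders. We extend both theorems from proposition-valued relations
to relations of every truncation level, including untruncated ones. We then use
this presentation to study the collection axioms for $\V$. Propositional
resizing, dependent choice and an intermediate propositional logic together
prove Collection if and only if that logic is classical. Moreover, neither
Strong Collection nor Subset Collection for $\V$ follows from the other.
\end{abstract}

\section{Introduction}

A set can be described by listing its elements, or by drawing the membership
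relation on its transitive closure. De Jong, Kraus, Nordvall Forsberg and
Xu~\cite{JKNX} showed that these descriptions agree in homotopy type theory.
The cumulative hierarchy $\V$ of~\cite[\S10.5]{HoTT} is equivalent to the type
of \emph{covered marked extensional wellfounded orders}, or covered
\emph{mewos}, and its hereditarily transitive elements correspond to the
type-theoretic ordinals~\cite[Thms~33 and~76]{JKNX}.

In those theorems, membership is a proposition. Gylterud and Stenholm~\cite{GS}
have since placed $\V$ at the bottom of a tower
$\V^0\subseteq\V^1\subseteq\dots\subseteq\V^\infty$, where membership in $\V^n$
is an $(n-1)$-type. The elements of $\V^1$, for instance, are iterated
multisets, and they have automorphisms. Our first main result
(Theorem~\ref{thm:main}) gives the square
\[
\begin{tikzcd}
\Ord^n \ar[r,"\simeq"]\ar[d,hookrightarrow] & \Vord^n \ar[d,hookrightarrow]\\
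\cewo^n \ar[r,"\simeq"] & \V^n
\end{tikzcd}
\]
for every $n\in\mathbb N\cup\{\infty\}$. The case $n=0$ consists of the two
theorems of~\cite{JKNX}. For $n>0$ the types involved are not sets, and the
original proofs do not apply. We show instead that the Mostowski collapse is an
embedding by computing its fibres.

In the second part of the paper, we take up a question from the conclusion
of~\cite{JKNX}: does the presentation by mewos help to decide whether $\V$
satisfies the two collection axioms of Constructive ZF? It does, because it
identifies the cumulative hierarchy of a \emph{subuniverse}. This consists of
the sets whose transitive closure lies in the subuniverse. By choosing a
suitable subuniverse of a sheaf model, we make Collection fail for a bounded
formula, although propositional resizing and dependent choice hold and the
propositional logic is the strongest non-classical one. Excluded middle does
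imply Collection, so this determines exactly which propositional logics
suffice. A second subuniverse gives a model of Strong Collection in which
Subset Collection fails.

\subsection{Summary of contributions}

\begin{itemize}
\item We extend both coincidence theorems to every level
  $n\in\mathbb N\cup\{\infty\}$ (Theorem~\ref{thm:main}).
\item We show that Collection for $\V$ is unprovable from resizing, dependent
  choice and any non-classical intermediate logic
  (Theorem~\ref{thm:collection} and Corollary~\ref{cor:sharp}).
\item We show that Fullness, and hence Subset Collection, is unprovable for
  $\V$ from Strong Collection, dependent choice and weak excluded middle
  (Theorem~\ref{thm:fullness}).
\end{itemize}

\subsection{Related work}

The coding of sets by wellfounded extensional coalgebras goes back to
Osius~\cite{Osius} and was developed by Taylor~\cite{Taylor} and Ad\'amek,
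Milius, Moss and Sousa~\cite{AMMS}. Markings, coverings and the order between
mewos are from~\cite{JKNX}. The type $\V^\infty$ and its extensionality
principle are due to Gylterud~\cite{Multisets}. The types $\V^n$ and the
coalgebraic treatment of type-valued membership are from~\cite{GS}.

The status of the collection axioms is raised in~\cite[\S10.5]{HoTT}. Rijke and
Spitters~\cite{RS} expected type-theoretic collection to be unprovable.
Eleftheriadis~\cite{Elef} derived both axioms from excluded middle and
suggested that Collection is independent even in the presence of resizing. The
closest earlier result is due to Swan~\cite{Swan}. He announced that collection
and fullness both fail in cubical sets over a metatheory satisfying Brouwer's
continuity principle, so the bare unprovability of the two axioms should be
credited to him. His model does not separate the axioms, and it refutes weak
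forms of countable choice. It also cannot address resizing, since resizing
implies Fullness. Our models are built in classical mathematics.

For first-order set theory, Goodman~\cite{Goodman} and Friedman and
\v{S}\v{c}edrov~\cite{FS} separated Collection from Replacement, and
Lubarsky~\cite{Lubarsky} separated Subset Collection from Exponentiation. These
results do not concern univalent universes. Section~\ref{sec:fullness} borrows
from Lubarsky's Kripke models the idea of keeping only those objects that
eventually stop changing (cf.\ also~\cite{LR}).

\subsection{Setting, assumptions, and notation}

We use the notation of~\cite{HoTT}. By \emph{HoTT} we mean Martin-L\"of type
theory with $\Sigma$-, $\Pi$-, identity and W-types, finite types, $\mathbb N$,
pushouts, function extensionality, and a cumulative hierarchy of univalent
Tarski universes. We ask the universes to be closed under these type formers up
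to equivalence, which is what the semantics in $\infty$-toposes is known to
provide for higher inductive types.

For a universe $\U$ with successor $\U^+$, a type is \emph{small} if it is
equivalent to a type in $\U$, and we identify it with that type. It is
\emph{locally small} if its identity types are small. Propositional truncations
can be constructed from pushouts, and the image of a map from a small type to a
locally small type is small~\cite{Join}.

\emph{Resizing} says that a single type $\Omega$ in the lowest universe is the
type of propositions of every universe. \emph{Dependent choice} (DC) says that
if $\forall x.\exists y.R(x,y)$, then every element merely starts a sequence
$(x_i)_{i:\mathbb N}$ with $R(x_i,x_{i+1})$ for all $i$.

Section~\ref{sec:levels} takes place in HoTT and uses neither principle. The
models are constructed in ZFC with a proper class of inaccessible cardinals.

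\subsection{Formalization}

Unlike the results of~\cite{JKNX}, those of this paper have not been checked in
a proof assistant.

\section{Ordinals and sets at every level}\label{sec:levels}

We first recall the set-theoretic side and introduce its order-theoretic
counterpart. We then compare the two by means of the collapse.

\subsection{Type-valued relations}

For $Z:\U^+$, let $\Fam Z\defeq\Sigma(A:\U).(A\to Z)$. A map $f$ induces
$\Fam f$ by postcomposition. For $p\equiv(A,g):\Fam Z$ and $z:Z$, we write
$p(z)$ for the fibre $\fib_g(z)$.

\begin{lemma}\label{lem:fam}
Let $f:Y\to Z$.
\begin{enumerate}[(i)]
\item The map $p\mapsto p(-)$ embeds $\Fam Z$ into $Z\to\U^+$.
\item $\fib_{\Fam f}(A,g)\simeq\Pi(a:A).\fib_f(g\,a)$. In particular, $\Fam f$
  is an embedding if $f$ is.
\item $(\Fam f\,p)(z)\simeq\Sigma(y:Y).\,p(y)\times(f\,y=z)$. In particular,
  $(\Fam f\,p)(f\,y)\simeq p(y)$ if $f$ is an embedding.
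\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from the equivalence between maps into $Z$ and families over
$Z$ \cite[Thm~4.8.3]{HoTT}, since $\U$ embeds into $\U^+$. For (ii), $\Fam f$
is the total map of the maps $f\circ-$, and the fibre of $f\circ-$ over $g$ is
the stated product. Item (iii) is the formula for the fibre of a composite.
\end{proof}

Let $<$ be a type-valued relation on $X$ such that each $\Sigma(y:X).\,y<x$ is
small. It determines a map
\[
d:X\to\Fam X,\qquad d\,x\defeq(\Sigma(y:X).\,y<x,\ \mathsf{fst}).
\]
The relation is \emph{wellfounded} if every element is accessible. As
in~\cite[\S10.3]{HoTT}, this is a proposition, and it permits induction and
recursion into arbitrary types. The relation is \emph{extensional} if the
canonical maps
\[
(x=x')\to\Pi(z:X).\,(z<x)\simeq(z<x')
\]
are equivalences. By Lemma~\ref{lem:fam}(i), this says that $d$ is an
embedding. For proposition-valued relations it is the usual notion, because an
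injection into a set is an embedding.

\begin{lemma}\label{lem:sub}
A downward closed subtype $Y$ of $X$ inherits wellfoundedness and
extensionality.
\end{lemma}
\begin{proof}
Let $i$ be the inclusion. An element of $Y$ has the same type of predecessors
in $Y$ as in $X$. This gives wellfoundedness, and also a homotopy
$\Fam i\circ d_Y\sim d_X\circ i$. Since $d_X\circ i$ and $\Fam i$ are
embeddings, so is $d_Y$.
\end{proof}

\subsection{Iterative $n$-types}

Let $\M$ be the W-type with constructor $\mset:\Fam\M\to\M$, and put
$(z\in\mset\,p)\defeq p(z)$. This relation is wellfounded by induction on $\M$.
It is extensional because its map $d$ is the inverse of the equivalence
$\mset$. The type $\mset(A,f)=\mset(B,g)$ is equivalent to
\[
\Sigma(e:A\simeq B).\,\Pi(a:A).\,f\,a=g(e\,a),
\]
so $\M$ is locally small by induction. Hence each type $z\in x$ is small.

The \emph{transitive closure} $\TC\,x$ is the subtype of those $z:\M$ for which
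there merely exists a chain $z\in\dots\in x$ of positive length. It is downward
closed. It is also small, being the image of the evident map to $\M$ from the
small type $N(x)$ defined by
\[
N(\mset(A,f))\defeq\Sigma(a:A).(\mathbf 1+N(f\,a)).
\]

\begin{definition}[$\V^n$ and $\Vord^n$]
Put $\V^\infty\defeq\M$. For $n:\mathbb N$, let $\V^n$ be the subtype of those
$x:\M$ such that $z\in y$ is an $(n-1)$-type whenever $z:\M$ and $y$ is $x$ or
lies in $\TC\,x$. Call $x$ \emph{transitive} if $z\in y$ and $y\in x$ imply
$\|z\in x\|$. Let $\Vord^n$ consist of the transitive elements of $\V^n$ all of
whose members are transitive.
\end{definition}

The type $\V^n$ is the type of iterative $n$-types of~\cite{GS}.
Gylterud~\cite{Sets} proved that $(\V^0,\in)$ is isomorphic to the higher
inductive cumulative hierarchy, so we write $\V\defeq\V^0$.

\subsection{Mewos of level $n$}

\begin{definition}[$n$-mewo]
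An \emph{$n$-mewo} is a type $X:\U$ with a wellfounded extensional relation
${<}:X\to X\to\U$ and a \emph{marking} $m:X\to\U$, both valued in
$(n-1)$-types. For $n=\infty$ there is no condition on the values. It is
\emph{covered} if for every $x:X$ there merely exist $x_0$ with $m(x_0)$ and a
chain $x<\dots<x_0$, possibly of length zero. We write $\cewo^n$ for the type
of covered $n$-mewos.
\end{definition}

\begin{definition}[Type-theoretic $n$-ordinal]
An \emph{$n$-ordinal} is an $n$-mewo in which $\|m(x)\|$ holds for every $x$,
and in which $z<y$ and $y<x$ imply $\|z<x\|$. These form a subtype $\Ord^n$ of
$\cewo^n$.
\end{definition}

For $n=0$ the marking of an ordinal carries no information, so $\Ord^0$ is the
usual type $\Ord$. The next example shows what changes above level $0$.

\begin{example}\label{ex:higher}
Let $X\defeq\mathbf 1+\Sigma(T:\U).\|T\simeq\mathbf 2\|$. Put
$(\mathsf{inl}\,\star<\mathsf{inr}\,T)\defeq T$, let the relation be empty
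otherwise, and let $m$ be constantly $\mathbf 1$. This is a $1$-ordinal whose
carrier is not a set. It will correspond to the multiset
$\{\emptyset,\{\emptyset,\emptyset\}\}$.

The marking cannot be omitted. The hereditarily transitive multisets
$\{\emptyset\}$ and $\{\emptyset,\emptyset\}$ will both correspond to the
one-point order, with markings $\mathbf 1$ and $\mathbf 2$ respectively.
\end{example}

\begin{definition}[Initial segment; bounded simulation]
For an $n$-mewo $Y$ and $y:Y$, let $Y\down y$ be the subtype of elements that
merely have a chain of positive length to $y$. Give it the inherited relation
and the marking $y'\mapsto(y'<y)$. For $X,Y:\cewo^n$, put
\[
(X<Y)\defeq\Sigma(y:Y).\,m(y)\times(Y\down y=X).
\]
\end{definition}

By Lemma~\ref{lem:sub}, $Y\down y$ is an $n$-mewo. It is covered because the
penultimate element of a chain to $y$ is marked. For $n=0$ we recover the
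relations of~\cite{JKNX} on $\cewo^0$ and on $\Ord$.

\subsection{The collapse}

For a small type $X$ with a small wellfounded relation, define the
\emph{collapse} $c:X\to\M$ by recursion, so that
\[
c\,x=\mset(\Fam c\,(d\,x)).
\]

\begin{lemma}\label{lem:collapse}
If the relation is extensional, then $c$ is an embedding.
\end{lemma}
\begin{proof}
We show by wellfounded induction that $\fib_c(c\,x)$ is contractible for every
$x$. Since $\mset$ is an equivalence,
\begin{align*}
\fib_c(c\,x)&\simeq\fib_{\Fam c\circ d}(\Fam c\,(d\,x))\\
&\simeq\Sigma\bigl((p,e):\fib_{\Fam c}(\Fam c\,(d\,x))\bigr).\,\fib_d(p).
\end{align*}
By Lemma~\ref{lem:fam}(ii), the base of this sum is equivalent to
\[
\Pi(y:X).\,(y<x)\to\fib_c(c\,y),
\]
which is contractible by the induction hypothesis. Contracting the base to
$(d\,x,\mathsf{refl})$ leaves $\fib_d(d\,x)$. This is contractible because $d$
is an embedding.
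\end{proof}

\begin{lemma}\label{lem:natural}
The collapse of a downward closed subtype of $X$ is the restriction of $c$. The
collapse of a small downward closed subtype of $\M$ is its inclusion.
\end{lemma}
\begin{proof}
The types of predecessors are unchanged in the subtype. So in both cases the
proposed map satisfies the recursion that defines the collapse, and the two
maps agree by wellfounded induction.
\end{proof}

For an $\infty$-mewo $X$, define
\[
\Phi X\defeq\mset(\Sigma(y:X).m(y),\ c\circ\mathsf{fst}).
\]
Lemma~\ref{lem:fam}(iii) gives
\begin{align}
(z\in c\,x)&\simeq\Sigma(y:X).\,(y<x)\times(c\,y=z),\label{eq:c}\\
(z\in\Phi X)&\simeq\Sigma(y:X).\,m(y)\times(c\,y=z).\label{eq:Phi}
\end{align}
Since $c$ is an embedding, it follows that
\begin{equation}\label{eq:reflect}
(c\,y\in c\,x)\simeq(y<x),\qquad(c\,y\in\Phi X)\simeq m(y).
\end{equation}

In the other direction, for $x:\M$, let $\Psi x$ be $\TC\,x$ with the relation
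$\in$ and the marking $y\mapsto(y\in x)$. It is an $\infty$-mewo by
Lemma~\ref{lem:sub}, and it is covered by the definition of $\TC\,x$.

\subsection{The two sides coincide}

\begin{theorem}\label{thm:main}
For every $n\in\mathbb N\cup\{\infty\}$, the maps $\Phi$ and $\Psi$ form an
equivalence $\cewo^n\simeq\V^n$ with
\[
(X<Y)\simeq(\Phi X\in\Phi Y).
\]
It restricts to an equivalence $\Ord^n\simeq\Vord^n$. Hence, by univalence,
$(\cewo^n,<)=(\V^n,\in)$ and $(\Ord^n,<)=(\Vord^n,\in)$.
\end{theorem}
\begin{proof}
We begin with $n=\infty$. The collapse of $\Psi x$ is the inclusion, by
Lemma~\ref{lem:natural}. Every member of $x$ lies in $\TC\,x$, so
\eqref{eq:Phi} gives $(z\in\Phi\Psi x)\simeq(z\in x)$ for all $z$.
Extensionality of $\M$ yields $\Phi\Psi x=x$.

Now let $X$ be covered. By \eqref{eq:c} and \eqref{eq:Phi}, the image of $c$ is
downward closed and contains the members of $\Phi X$. It therefore contains
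$\TC(\Phi X)$. Conversely, $c$ sends a chain from $x$ to a marked element to a
chain from $c\,x$ to a member of $\Phi X$, so the image is contained in
$\TC(\Phi X)$. By Lemma~\ref{lem:collapse}, $c$ is thus an equivalence
$X\simeq\TC(\Phi X)$. By \eqref{eq:reflect} it matches the relations and the
markings. The axioms of a covered mewo are propositions, so univalence gives
$\Psi\Phi X=X$.

Next, Lemma~\ref{lem:natural}, \eqref{eq:c} and \eqref{eq:Phi} show that
$\Phi(Y\down y)$ and $c\,y$ have equivalent membership families, and so are
equal. Therefore
\begin{align*}
(\Phi X\in\Phi Y)&\simeq\Sigma(y:Y).\,m(y)\times(\Phi(Y\down y)=\Phi X)\\
&\simeq(X<Y),
\end{align*}
where the last step uses that $\Phi$ is an equivalence.

Let $n$ be finite. If $x:\V^n$, then $\Psi x$ is an $n$-mewo. Conversely,
suppose that $\Psi x$ is an $n$-mewo, and let $y$ be $x$ or an element of
$\TC\,x$. If $z\in y$ is inhabited, then $z$ lies in $\TC\,x$. So $z\in y$ is a
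value of the marking or of the relation, and is an $(n-1)$-type. A type that is
an $(n-1)$-type whenever it is inhabited is an $(n-1)$-type
\cite[Lem~7.2.8]{HoTT}. Hence $x:\V^n$.

Finally, by induction on chains, $x$ is transitive if and only if every element
of $\TC\,x$ is merely a member of $x$. This is the condition on the marking of
$\Psi x$ in the definition of an ordinal. When it holds, the members of $x$ are
all transitive if and only if the relation of $\Psi x$ satisfies the other
condition.
\end{proof}

\section{Changing the universe}\label{sec:universe}

From now on we work at level $0$. For $I:\U$ and $f:I\to\V$, we write
$\vset(I,f)$ or $\{f\,i\mid i:I\}$ for the element of $\V$ whose members are
the values of $f$. Every element of $\V$ has this form. First-order formulas
are interpreted in $\V$ with truncated $\vee$ and $\exists$.

\subsection{The collection axioms}

\emph{Collection} is the scheme
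\[
\forall x\in a.\,\exists y.\,\varphi(x,y)\ \to\
\exists b.\,\forall x\in a.\,\exists y\in b.\,\varphi(x,y).
\]
\emph{Strong Collection} also requires
$\forall y\in b.\exists x\in a.\varphi(x,y)$. \emph{Bounded Collection} is
Collection for formulas $\varphi$ with only bounded quantifiers.
\emph{Subset Collection} says that for all $a,b$ there is $c$ such that, for
every $u$ with $\forall x\in a.\exists y\in b.\psi(x,y,u)$, some $d\in c$
satisfies
\[
(\forall x\in a.\exists y\in d.\psi)\wedge(\forall y\in d.\exists x\in a.\psi).
\]
\emph{Fullness} says that for all $a,b$ there is a set $c$ of total relations
from $a$ to $b$ such that every total relation from $a$ to $b$ includes a
member of $c$.

We use three known facts.
\begin{itemize}
\item In $\V$, Subset Collection implies Fullness. This implication holds in
  elementary constructive set theory~\cite[\S5.1]{AR}, which $\V$
  satisfies~\cite{Elef}.
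\item Under resizing, $\V$ satisfies Powerset and Separation for all
  predicates~\cite{Elef}. It then satisfies Subset Collection, with $c$ the
  powerset of $b$.
\item Under excluded middle, $\V$ satisfies ZF, and hence Strong
  Collection~\cite{Elef}.
\end{itemize}

\subsection{Subuniverses}

\begin{definition}[Admissible predicate]
A proposition-valued predicate $K$ on $\U$ is \emph{admissible} if it holds for
$\mathbf 0$, $\mathbf 1$ and $\mathbb N$, and is closed under $\Sigma$-, $\Pi$-,
identity and W-types and under pushouts. We write
$\U^K\defeq\Sigma(A:\U).K(A)$.
\end{definition}

Decoded by the first projection, $\U^K$ is a universe closed under the type
formers. It is univalent because the projection is an embedding. This gives the
following.

\begin{lemma}\label{lem:hierarchy}
In a model of HoTT with resizing, let $K_j$ be admissible on $\U_j$ for each
$j$. Suppose that $K_j$ implies $K_{j+1}$ and that $K_{j+1}$ holds for
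$\U_j^{K_j}$. Replacing each $\U_j$ by $\U_j^{K_j}$ then gives a model of HoTT.
\qed
\end{lemma}

The types and terms of the model are unchanged. So DC and laws of propositional
logic remain valid if they were valid for all types. The cumulative hierarchy
does change, and Theorem~\ref{thm:main} tells us how.

\begin{corollary}\label{cor:relative}
Let $K$ be admissible and hold for all propositions in $\U$. The cumulative
hierarchy of $\U^K$ is isomorphic, as a type with membership, to the subtype of
those $x:\V_\U$ for which $K(\TC\,x)$ holds.
\end{corollary}
\begin{proof}
A covered $0$-mewo in $\U^K$ is a covered $0$-mewo in $\U$ whose carrier
satisfies $K$, and the relation $<$ is the same in both universes. Apply
Theorem~\ref{thm:main} to both, noting that the carrier of $\Psi x$ is
$\TC\,x$.
\end{proof}

\subsection{Models in $\infty$-toposes}

We use the following theorem of Shulman~\cite{Shulman}, together with the
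theory of object classifiers in~\cite[\S6.1.6]{Lurie}. Let $\mathcal E$ be a
Grothendieck $\infty$-topos, and let $\lambda_0<\lambda_1<\cdots$ be
sufficiently large inaccessible cardinals. Then $\mathcal E$ is presented by a
model of HoTT with resizing, in which $\U_j$ classifies the relatively
$\lambda_j$-compact maps. Propositions are interpreted as subobjects, and their
validity can be computed by Kripke--Joyal forcing, written $\Vdash$.

A space is \emph{$\kappa$-small} if it is equivalent to a simplicial set with
fewer than $\kappa$ simplices. For inaccessible $\kappa$, these spaces are
closed under all our type formers. In $\infty$-presheaves on a small poset,
$\U_j$ classifies the maps with $\lambda_j$-small fibres.

\section{Failure of Collection}\label{sec:collection}

Our first model has an open point, and we impose a smaller size bound at that
point than elsewhere. A set can then have many members that all become equal at
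the point. A set with decidable equality cannot shrink in this way, and this
difference will contradict Collection.

\subsection{The model}

Fix inaccessibles $\kappa_0<\kappa_1<\cdots$ with supremum $\theta$. Let
$\mathbb F$ be the poset of countable partial functions
$\theta\times\omega_1\rightharpoonup2$ under reverse inclusion. It is dense in
the nonzero elements of its complete Boolean algebra $\B$. Decreasing
$\omega$-sequences in $\mathbb F$ have lower bounds, and antichains have size
at most $2^{\aleph_0}$ \cite[Ch.~VII, \S6]{Kunen}.

Write $s$ for the least element of $\B$, and let $H$ be the frame obtained by
adding a new element $\bot<s$. Nonempty meets and joins of elements of $\B$,
and implications between them, are the same in $H$ as in $\B$. Every element of
$\B$ has negation $\bot$ in $H$.

Let $t_{\gamma,\xi}\in\B$ be the condition that assigns $1$ to $(\gamma,\xi)$.
For $\gamma\neq\delta$, every condition has an extension that assigns different
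values to $(\gamma,\xi)$ and $(\delta,\xi)$ for some $\xi$. Thus
\begin{equation}\label{eq:generic}
\bigwedge_{\xi<\omega_1}(t_{\gamma,\xi}\leftrightarrow t_{\delta,\xi})=s
\qquad(\gamma\neq\delta).
\end{equation}

Let $\mathcal E$ be the $\infty$-topos of sheaves on $H$, and take
$\lambda_0>\theta$. The only element strictly below $s$ is $\bot$, so
$\mathcal E/s$ is the $\infty$-category of spaces. Every cover of an element
$e>s$ has a member strictly above $s$. This gives a rule that we use
repeatedly:
\begin{itemize}
\item[$(\dagger)$] If $e>s$ and $e\Vdash\exists z.\psi(z)$, then there are $e'$
  with $s<e'\leq e$ and a section $z$ over $e'$ with $e'\Vdash\psi(z)$.
\end{itemize}

Over $s$, the $\kappa_j$-small spaces form a union of components of $\U_j$, and
so give a predicate $k_j$ on $\U_j$ in the context $s$. Define
\[
K_j(A)\defeq\Pi(u:s).\,k_j(u,A).
\]
Thus a type $A$ over $e\neq\bot$ satisfies $K_j$ exactly when the space $A(s)$
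is $\kappa_j$-small.

Let $\mathsf G_3$ be the set of propositional formulas that are valid in the
three-element Heyting algebra.

\begin{lemma}\label{lem:modelone}
The universes $\U_j^{K_j}$ give a model of HoTT with resizing and DC, in which
all propositions satisfy the laws of $\mathsf G_3$.
\end{lemma}
\begin{proof}
Restriction to the slice over $s$ preserves the type formers, so $K_j$ is
admissible. The value of $\U_j^{K_j}$ at $s$ is the space of $\kappa_j$-small
spaces, which is $\kappa_{j+1}$-small. So Lemma~\ref{lem:hierarchy} applies.
Every proposition satisfies $K_0$, and so does $\Omega$, since $\Omega(s)$ has
two elements. Hence resizing holds.

The propositions over $e$ form the Heyting algebra $H_{\leq e}$. For $e\leq s$
this algebra is Boolean. For $e>s$, every ultrafilter on $\B_{\leq e}$ gives a
Boolean homomorphism to $2$. Adding $\bot$ on both sides turns it into a
Heyting homomorphism from $H_{\leq e}$ to the three-element chain. These
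homomorphisms are jointly injective, so $\mathsf G_3$ is valid.

DC holds over $s$, where types are spaces. Suppose that its hypotheses hold
over $e>s$, with initial element $x_0$, and let $q_0\leq e$ be a condition. By
$(\dagger)$, choose conditions $q_0\geq q_1\geq\cdots$ and sections $x_i$ over
$q_i$ with $q_{i+1}\Vdash R(x_i,x_{i+1})$. The object $\mathbb N$ is a
countable coproduct of terminal objects, so the $x_i$ form an internal sequence
over a lower bound of the $q_i$. Such lower bounds are dense below $e$, and
hence cover $e$.
\end{proof}

\subsection{A family whose witnesses cannot be collected}

Fix $j$ and put $\kappa=\kappa_j$. Let $\V$ be the cumulative hierarchy of
$\U_j$ and $\V'$ that of $\U_j^{K_j}$. By Corollary~\ref{cor:relative}, a
section $x$ of $\V$ belongs to $\V'$ exactly when the set $(\TC\,x)(s)$ has
fewer than $\kappa$ elements.

The constant sheaf $\Delta\kappa$ has decidable equality, and a predicate on it
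holds universally if it holds at each external $\gamma<\kappa$. So its constant
order is extensional, and is wellfounded by external induction. By
Lemma~\ref{lem:collapse}, its collapse is an embedding
$\gamma\mapsto\check\gamma$ into $\V$. Over $s$, the element $\check\gamma$ is
the von Neumann ordinal $\gamma$.

The elements $t_{\gamma,\xi}$ define an internal predicate on
$\Delta\kappa\times\Delta\omega_1$. For $\beta,\gamma:\Delta\kappa$, we form
the following elements of $\V$:
\begin{align*}
g_\gamma&\defeq\{\check\xi\mid\xi<\omega_1\text{ and }t_{\gamma,\xi}\},&
D_\beta&\defeq\{g_\gamma\mid\gamma<\beta\},\\
y_\beta&\defeq\{\langle\check\gamma,g_\gamma\rangle\mid\gamma<\beta\},&
a&\defeq\{D_\beta\mid\beta:\Delta\kappa\}.
\end{align*}
Over $s$, every $t_{\gamma,\xi}$ holds. There we have $g_\gamma=\check\omega_1$
and $a=\{\emptyset,\{\check\omega_1\}\}$, and the transitive closure of
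$y_\beta$ has size at most $|\beta|+\aleph_1$. So all four kinds of set belong
to $\V'$.

The truth value of $\check\xi\in g_\gamma$ is $t_{\gamma,\xi}$. By
\eqref{eq:generic}, for external $\gamma\neq\delta$,
\begin{equation}\label{eq:apart}
e\Vdash g_\gamma=g_\delta\quad\text{implies}\quad e\leq s.
\end{equation}

Let $\varphi(x,y)$ be the conjunction of the bounded formulas
\begin{enumerate}[(i)]
\item $\forall w,w'\in y.\ (w=w'\vee\neg\,w=w')$, and
\item every $u\in x$ is the second component of some ordered pair $w\in y$.
\end{enumerate}
The map $\gamma\mapsto\langle\check\gamma,g_\gamma\rangle$ is injective and its
domain has decidable equality. Hence $\varphi(D_\beta,y_\beta)$ holds, and
$\V'$ satisfies $\forall x\in a.\exists y.\varphi(x,y)$.

\begin{lemma}\label{lem:nobound}
The statement $\exists b.\forall x\in a.\exists y\in b.\varphi(x,y)$ is not
valid in $\V'$.
\end{lemma}
\begin{proof}
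Suppose that it is. By $(\dagger)$, there are $e>s$ and a section $b$ of $\V'$
over $e$ with $e\Vdash\forall x\in a.\exists y\in b.\varphi(x,y)$. Choose a
cardinal $\mu<\kappa$ with $\mu\geq2^{\aleph_0}$ and $\mu\geq|(\TC\,b)(s)|$,
and let $\beta=\mu^+<\kappa$. By $(\dagger)$ again, there are $e'$ with
$s<e'\leq e$ and a section $y$ over $e'$ such that
\[
e'\Vdash y\in b\wedge\varphi(D_\beta,y).
\]

For each $\gamma<\beta$, use (ii) and $(\dagger)$ to choose $e_\gamma$ with
$s<e_\gamma\leq e'$ and a section $w_\gamma$ over $e_\gamma$, such that
$e_\gamma$ forces $w_\gamma$ to be a member of $y$ with second component
$g_\gamma$. All the restrictions $w_\gamma|_s$ lie in $(\TC\,b)(s)$. So there
are $\mu^+$ indices $\gamma$ for which $w_\gamma|_s$ is the same. By the chain
condition, two distinct such indices $\gamma,\delta$ satisfy
$e''\defeq e_\gamma\wedge e_\delta>s$.

Let $v\leq e''$ be the truth value of $w_\gamma=w_\delta$ over $e''$. We have
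$v\geq s$, so $\neg v=\bot$. By (i), $e''\leq v\vee\neg v=v$. Thus $e''$ forces
$w_\gamma=w_\delta$, and therefore $g_\gamma=g_\delta$. This contradicts
\eqref{eq:apart}.
\end{proof}

Since $j$ was arbitrary, we have proved our second main result.

\begin{theorem}\label{thm:collection}
There is a model of HoTT with resizing, DC and the laws of $\mathsf G_3$ in
which, for every universe, the cumulative hierarchy satisfies Powerset,
Separation and Subset Collection, but not Bounded Collection. \qed
\end{theorem}

\subsection{The result is optimal among propositional logics}

An \emph{intermediate logic} is a set of propositional formulas that lies
between intuitionistic and classical logic and is closed under modus ponens and
substitution. To assume it in HoTT is to assume its laws for all propositions.

\begin{corollary}\label{cor:sharp}
For an intermediate logic $L$ and any universe, the following are equivalent:
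\begin{enumerate}[(i)]
\item HoTT with $L$ proves Strong Collection for $\V$;
\item HoTT with $L$, resizing and DC proves Bounded Collection for $\V$;
\item $L$ is classical logic.
\end{enumerate}
\end{corollary}
\begin{proof}
We recalled (iii)$\Rightarrow$(i) in Section~\ref{sec:universe}, and
(i)$\Rightarrow$(ii) is immediate. Suppose that $L$ is not classical. We use
the standard argument that $L\subseteq\mathsf G_3$. In the Lindenbaum algebra
of $L$, the element $d=p\vee\neg p$ differs from $0$ and $1$ and satisfies
$\neg d=0$. So $\{0,d,1\}$ is a three-element subalgebra, and it validates $L$.
Theorem~\ref{thm:collection} now refutes (ii).
\end{proof}

Every small family of ordinals has an upper bound. The model shows that this
does not extend to families of inhabited classes of ordinals.

\begin{corollary}
HoTT with resizing, DC and $\mathsf G_3$ does not prove the following: for
every small family $(C_i)_{i:I}$ of inhabited subtypes of $\Ord$, there merely
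exists $\beta:\Ord$ such that every $C_i$ has an element below $\beta$.
\end{corollary}
\begin{proof}
We show that this statement and resizing imply Collection. Let
$\mathsf{rk}:\V\to\Ord$ be the rank function of~\cite[Def~30]{JKNX}. Members of
a set have strictly smaller rank than the set. By induction on $\beta$, the
class $R_\beta$ of sets of rank below $\beta$ is a set: it is a subclass of the
union, over $u:\beta$, of the powersets of $R_{\beta\downarrow u}$. Given an
instance of Collection with $a=\vset(I,f)$, let $C_i$ consist of the ranks of
those $y$ with $\varphi(f\,i,y)$. If $\beta$ is as in the statement, then we
can take $b=R_\beta$.
\end{proof}

\section{Failure of Subset Collection}\label{sec:fullness}

Our second model has a long sequence of stages. At each stage, a fixed
proposition acquires a new cover by two smaller propositions. Small types will
stop changing after some stage, so no small family can refine all these covers.

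\subsection{The ladder}

Fix $k$ and inaccessibles $\kappa_0<\dots<\kappa_k=\kappa$. Let $\Lambda$ be
the poset with nodes
\[
p_\alpha\ (\alpha\leq\kappa),\qquad l_\alpha,\ r_\alpha\ (\alpha<\kappa),
\qquad t.
\]
The \emph{height} of a node is its index, and $t$ has height $\kappa$. Let $Q$
be the set of nodes not of the form $p_\alpha$. The order is as follows:
\begin{itemize}
\item $p_\alpha$ lies below every node of height at least $\alpha$;
\item $l_\alpha$ and $r_\alpha$ lie strictly below exactly the nodes in $Q$ of
  height greater than $\alpha$;
\item $t$ is the greatest node.
\end{itemize}

We work in the $\infty$-topos of covariant diagrams of spaces on $\Lambda$,
with $\lambda_0>\kappa$. A type over a node $x$ is a diagram on
$\up x=\{y\mid y\geq x\}$, and a proposition is an upward closed subset.
Surjections are the maps that are surjective on components at every node.

For $\beta<\kappa$, let $\rho_\beta:\Lambda\to\Lambda$ fix the nodes of height
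less than $\beta$, send the remaining nodes of $Q$ to $t$, and send the
remaining $p_\alpha$ to $p_\kappa$. This map is monotone and idempotent, and
$y\leq\rho_\beta y$. Its set $\Lambda_\beta$ of fixed points has fewer than
$\kappa$ elements.

\begin{definition}[Settled and tame diagrams]
A diagram $A$ on $\up x$ is \emph{$\beta$-settled} if $A(y)\to A(\rho_\beta y)$
is an equivalence for every $y\geq x$. It is \emph{tame} if it is
$\beta$-settled for some $\beta<\kappa$ and all its values are $\kappa$-small.
\end{definition}

A $\beta$-settled diagram is $\gamma$-settled for all $\gamma\geq\beta$, since
$\rho_\beta\rho_\gamma=\rho_\beta$. Limits and colimits of $\beta$-settled
diagrams are $\beta$-settled. Tameness is preserved by restriction and
equivalence, so it defines a predicate $K_k$ on $\U_k$.

\begin{lemma}\label{lem:maps}
If $B$ is $\beta$-settled, then restriction gives
\[
\Map_{\up y}(A,B)\simeq\Map_{\Lambda_\beta\cap\up y}(A,B).
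\]
Moreover, $\Lambda_\beta\cap\up y=\Lambda_\beta\cap\up\rho_\beta y$.
\end{lemma}
\begin{proof}
The inclusion $\iota:\Lambda_\beta\cap\up y\to\up y$ has left adjoint
$\rho_\beta$. Hence $\iota^*$ is left adjoint to $\rho_\beta^*$, and the
hypothesis says that the unit $B\to\rho_\beta^*\iota^*B$ is an equivalence. The
last claim holds because $\rho_\beta y$ is the least fixed point above $y$.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $A$ be tame on $\up x$. There is a set $G$ of fewer than $\kappa$ pairs
$(y,a)$, with $y\geq x$ and $a\in A(y)$, such that
\begin{enumerate}[(i)]
\item every component of every $A(z)$ contains the restriction of $a$ for some
  $(y,a)\in G$ with $y\leq z$;
\item for $(y,a)\in G$, the proposition $\up y$ is tame on $\up x$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ has height $\kappa$, then $\up x$ has at most two nodes and every
diagram on it is $0$-settled. Take one point from each component of each value.

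Otherwise choose $\alpha<\kappa$, greater than the height of $x$, such that $A$
is $\alpha$-settled. Take one point from each component of $A(y)$ for each
$y\geq x$ of height at most $\alpha$. Given $z\geq x$ of greater height, put
$y=l_\alpha$ if $z\in Q$, and $y=p_\alpha$ otherwise. Then $x\leq y\leq z$ and
$\rho_\alpha y=\rho_\alpha z$, so $A(y)\to A(z)$ is an equivalence. This proves
(i).

For (ii), let $y$ have height $\gamma<\kappa$. A node $z$ of greater height
lies above $y$ if and only if $y\notin Q$ or $z\in Q$. This condition is
unchanged when $z$ is replaced by $\rho_{\gamma+1}z$, so $\up y$ is
$(\gamma+1)$-settled.
\end{proof}

\begin{lemma}\label{lem:tame}
The predicate $K_k$ is admissible.
\end{lemma}
\begin{proof}
The types $\mathbf 0$, $\mathbf 1$ and $\mathbb N$ are constant diagrams.
Identity types and pushouts are computed nodewise, and preserve tameness. For
the other type formers, let $A$ be tame on $\up x$. Let $B\to A$ be a map whose
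fibre $B_a$ is tame on $\up y$ for every $y\geq x$ and $a\in A(y)$.

\emph{Sums.} The values of $B$ are $\kappa$-small. Take $G$ from
Lemma~\ref{lem:generators}. Since $\kappa$ is regular, there is a single
$\beta$ such that $A$ and all $B_a$ with $(y,a)\in G$ are $\beta$-settled. The
map $B(z)\to B(\rho_\beta z)$ lies over the equivalence
$A(z)\to A(\rho_\beta z)$. By Lemma~\ref{lem:generators}(i), each of its maps
on fibres has the form $B_a(z)\to B_a(\rho_\beta z)$ with $(y,a)\in G$, and so
is an equivalence. Thus $B$ is $\beta$-settled. We keep this $\beta$ for the
remaining cases.

\emph{Products.} The value of the dependent product at $y$ is the fibre of
$\Map_{\up y}(A,B)\to\Map_{\up y}(A,A)$ over the identity. By
Lemma~\ref{lem:maps}, it can be computed on $\Lambda_\beta\cap\up y$. It is
therefore $\kappa$-small, and its map to the value at $\rho_\beta y$ is an
equivalence.

\emph{W-types.} The W-type is the initial algebra of the functor $F$ given by
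\[
(FX)(y)=\Sigma(a\in A(y)).\,\Map_{\up y}(B_a,X).
\]
If $X$ is $\beta$-settled, these mapping spaces can be computed on
$\Lambda_\beta\cap\up y$. So $F$ preserves the class of $\beta$-settled
diagrams with $\kappa$-small values. Choose an uncountable regular $\mu<\kappa$
such that $\Lambda_\beta$ and all values of $A$ and $B$ are $\mu$-small. The
restriction of each $B_a$ to $\Lambda_\beta\cap\up y$ is then $\mu$-compact, so
$F$ preserves $\mu$-filtered colimits of $\beta$-settled diagrams. Hence the
initial chain $\mathbf 0\to F\mathbf 0\to\cdots$ converges at stage $\mu$, and
its colimit is the initial algebra. Every stage up to and including $\mu$ is
$\beta$-settled with $\kappa$-small values.
\end{proof}

We complete $K_k$ to a hierarchy. For $j>k$, let $K_j$ hold always. For $j<k$,
let $K_j$ say that all transition maps are equivalences and all values are
$\kappa_j$-small. Each $\up y$ has a least element, so maps between such
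diagrams are just maps between their values, and the type formers are computed
on values. Thus $K_j$ is admissible. For $j<k$, the diagram $\U_j^{K_j}$ is
itself constant with a $\kappa_{j+1}$-small value, and constant diagrams are
$0$-settled. Lemma~\ref{lem:hierarchy} therefore gives a model of HoTT.

This model satisfies DC, since the required sequence can be chosen at any given
node. It satisfies weak excluded middle, $\neg P\vee\neg\neg P$, since every
nonempty upward closed set contains $t$.

\subsection{Strong Collection holds}

We verify the type-theoretic form of the collection axiom of algebraic set
theory~\cite{JM,RS}.

\begin{lemma}\label{lem:strong}
Let $\U'$ be any universe of the new model. For $A:\U'$ and a surjection
$C\to A$ from any type, there merely exist $B:\U'$ and a map $B\to C$ whose
composite to $A$ is surjective. Consequently, the cumulative hierarchy of $\U'$
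satisfies Strong Collection for all predicates.
\end{lemma}
\begin{proof}
Work over a node $x$, and first let $\U'=\U_k^{K_k}$. Take $G$ from
Lemma~\ref{lem:generators} and put $B=\coprod_{(y,a)\in G}\up y$. This is a
coproduct of fewer than $\kappa$ tame diagrams, so it is tame. Lift each $a$,
up to homotopy, to a point of $C(y)$. By the Yoneda lemma, these lifts define a
map $B\to C$. Its composite to $A$ is surjective by
Lemma~\ref{lem:generators}(i).

The same argument applies to the other universes. For $j<k$, let $G$ contain
one point from each component of $A(x)$. For $j>k$, let it contain one point
from each component of each value of $A$.

Now suppose that $\forall x\in\vset(I,f).\exists y.\varphi(x,y)$. Then the
projection from $C\defeq\Sigma(i:I).\Sigma(y:\V).\varphi(f\,i,y)$ to $I$ is
surjective. Take $B\to C$ as above, and let $h:B\to\V$ select the component
$y$. The set $\vset(B,h)$ satisfies both requirements of Strong Collection.
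\end{proof}

\subsection{Fullness fails}

\begin{theorem}\label{thm:fullness}
For every $k$, there is a model of HoTT with DC and weak excluded middle in
which the cumulative hierarchy of every universe satisfies Strong Collection,
while that of the $k$-th universe satisfies neither Fullness nor Subset
Collection.
\end{theorem}
\begin{proof}
It remains to refute Fullness in the hierarchy $\V$ of $\U_k^{K_k}$. The
proposition $Q$ is $0$-settled, so $a\defeq\{\emptyset\mid Q\}$ is an element
of $\V$. Let $b\defeq\{0,1\}$, and suppose that Fullness holds for $a$ and $b$
at $p_0$. Then there is a witness $c=\vset(I,f)$ over $p_0$, with $I$ tame.

For $\varepsilon\in\{0,1\}$, put
$R_\varepsilon(i)\defeq(\langle\emptyset,\varepsilon\rangle\in f\,i)$.
Membership is small, so by closure under sums these predicates define tame
subobjects of $I$. Choose $\beta$ such that $I$ and both subobjects are
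$\beta$-settled.

Over $p_\beta$, the propositions $T_0=\up l_\beta$ and $T_1=\up r_\beta$ are
$(\beta+1)$-settled, and $T_0\vee T_1=Q$. Hence
\[
r\defeq\{\langle\emptyset,0\rangle\mid T_0\}\cup
\{\langle\emptyset,1\rangle\mid T_1\}
\]
is an element of $\V$ and a total relation from $a$ to $b$. By the choice of
$c$, there is $i\in I(p_\beta)$ with $p_\beta\Vdash f\,i\subseteq r$. Thus
$R_\varepsilon(i)\leq T_\varepsilon$ for both values of $\varepsilon$.

The relation $f\,i$ is total and $Q$ holds at $t$, so $R_\varepsilon(i)$ holds
at $t$ for some $\varepsilon$. This proposition is $\beta$-settled, being a
fibre of a map between $\beta$-settled diagrams. Since
$\rho_\beta l_\beta=\rho_\beta r_\beta=t$, it holds at both $l_\beta$ and
$r_\beta$. But neither $T_0$ nor $T_1$ contains both nodes, which is a
contradiction.
\end{proof}

Combining Theorems~\ref{thm:collection} and~\ref{thm:fullness}, we get:

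\begin{corollary}
For any universe, neither of the schemes Strong Collection and Subset
Collection for $\V$ is provable from the other in HoTT with DC and weak
excluded middle. \qed
\end{corollary}

\section{Conclusion}

The correspondence between sets and covered mewos, and between the two kinds of
ordinal, holds at every truncation level. At level $0$ it describes how the
cumulative hierarchy depends on its universe. By varying the universe, we have
separated the two collection axioms from each other and shown that no
propositional logic short of classical logic proves Collection, even with
resizing and dependent choice.

Two questions are left open. Our first model is classical over its dense open
point, so it shows that Collection is unprovable without validating the
negation of an instance. We do not know whether such a negation is consistent
with resizing. Also, Theorem~\ref{thm:fullness} covers weak excluded middle,
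but we have not determined which intermediate logics prove Subset Collection in
the absence of resizing.

\end{document}
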